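\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{assum}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\numberwithin{equation}{section}

\title{Transient random walks that cover the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An example of Kozma, presented in \cite{BH}, shows that a transient Markov chain can cross every edge of $\Z^2$. Benjamini and Hermon asked for a proof that this cannot happen if the chain is reversible and its transition probabilities are bounded from below.

First, we show that it can happen. We construct a transient reversible nearest neighbour chain which, with positive probability, traverses every edge of $\Z^2$ in both directions. Its transition probabilities are arbitrarily close to $1/4$ and converge to $1/4$ at infinity.

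Our second result determines how fast this convergence can be. Let $\delta$ be non-increasing, with $\sqrt n\,\delta(n)$ bounded away from zero. Among the transient chains whose transition probabilities at distance $n$ are within $\delta(n)$ of $1/4$, there is one that covers the lattice with positive probability if and only if
\[
\sum_{n}\frac{1}{n\,\log n\,\log(1/\delta(n))}=\infty.
\]
The criterion is the same for reversible and for general chains, and for covering vertices and covering edges.
\end{abstract}

\section{Introduction}

The trace of a transient random walk is known to be small in several respects. Benjamini, Gurel-Gurevich and Lyons \cite{BGL} proved that the edges crossed by a transient reversible chain form a recurrent graph, even when each edge is weighted by its expected number of crossings. This is not always explained by cutpoints: there are transient birth and death chains \cite{JLP} and transient simple random walks on graphs of bounded degree \cite{BGS} that have only finitely many of them. Benjamini and Hermon \cite{BH} extended the theorem of \cite{BGL} to non-reversible chains with a stationary measure. They deduced that no transient nearest neighbour chain on $\Z^d$, $d\ge3$, crosses all the edges with positive probability.

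In the plane the situation is more delicate. Simple random walk conditioned to avoid the origin is transient and reversible, and it visits every infinite set, but the proportion of a large region that it misses is asymptotically uniform on $[0,1]$, see \cite{GPV}. On the other hand, Kozma used birth and death chains that are barely transient to build a transient chain on $\Z^2$ that does cross every edge with positive probability \cite[Theorems 3 and 4]{BH}. Benjamini and Hermon then posed the problem of showing that no such chain is both reversible and uniformly elliptic \cite[Problem 1.4]{BH}. Here, uniformly elliptic means that the transition probabilities between neighbours are bounded away from zero. To our knowledge the problem has remained open. We settle it by showing that the proposed statement is false.

\begin{theorem}\label{first}
For every $\varepsilon>0$ there is a transient reversible nearest neighbour Markov chain on $\Z^2$ that, with positive probability, traverses every edge in both directions, and whose transition probabilities lie in $[1/4-\varepsilon,1/4+\varepsilon]$ and tend to $1/4$ at infinity.
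\end{theorem}

This raises the question of how close to simple random walk such a chain can be. Write $|x|$ for the $\ell^\infty$ norm, and $x\sim y$ if $x$ and $y$ are joined by an edge of $\Z^2$.

\begin{definition}[$\delta$-chains]
Let $\delta:\Z_+\to(0,1/8]$ be non-increasing. A $\delta$-chain is a nearest neighbour Markov chain on $\Z^2$ whose transition probabilities satisfy
\[
\left|p(x,y)-\tfrac14\right|\le\delta(|x|),\qquad x\sim y.
\]
We set
\[
\lambda(n):=\log\frac1{\delta(n)},\qquad I(\delta):=\sum_{n\ge2}\frac1{n\,(\log n)\,\lambda(n)}.
\]
\end{definition}

The answer is an integral test. Its two halves are proved as Theorem \ref{cover} and Theorem \ref{miss}.

\begin{theorem}\label{second}
Let $\delta:\Z_+\to(0,1/8]$ be non-increasing.
\begin{enumerate}
\item[(i)] If $I(\delta)=\infty$ and $\inf_{n\ge1}\sqrt n\,\delta(n)>0$, there is a transient reversible $\delta$-chain that almost surely traverses all but finitely many directed edges, and with positive probability traverses all of them.
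\item[(ii)] If $I(\delta)<\infty$, every transient $\delta$-chain, reversible or not, almost surely leaves infinitely many vertices unvisited.
\end{enumerate}
\end{theorem}

Theorem \ref{first} is the case $\delta(n)=\varepsilon/\log(n+e)$, with $\varepsilon\le1/8$. More generally, a drift of size $(\log n)^{-A}$ is enough, however large $A$ is, while a drift of size $\exp(-(\log\log n)^{\gamma})$ with $\gamma>1$ is not. In particular, no transient chain whose transition probabilities approach $1/4$ at a polynomial rate covers the lattice. Some lower bound on $\delta$ is needed in (i), see the remark in Section \ref{setup}.

Let us explain informally where the series comes from. Take conductances that vary slowly and depend only on the distance to the origin, and normalize them to be of order one at distance $n$. The resistance between two typical points at that distance is of order $\log n$, so covering the annulus takes about $(\log n)^2$ visits per vertex, as it does for the torus \cite{DPRZ}. Since $\sum_n 1/(n(\log n)^2)$ converges, the lattice weighted by these numbers of visits is transient, which \cite{BGL} forbids. So slowly varying conductances should fail.

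We instead use an oscillating potential, with narrow concentric valleys along which the conductances are very large. They take up at most half of the radii, and so change the radial resistance only by a constant factor. They are arranged hierarchically, the deeper ones being sparser, so that a current leaving a point spreads along a shallow valley, passes to a deeper one, spreads further, and so on. This lowers the resistance between points from $\log n$ to $\lambda(n)$. It cannot be lowered further, because a $\delta$-chain resembles simple random walk on boxes whose side is a small power of $1/\delta$. The number of visits per vertex becomes $\lambda(n)\log n$, and the lattice with these weights is recurrent exactly when $I(\delta)=\infty$.

Several ingredients come from earlier work. Making the radial motion barely transient is the idea behind Kozma's example, see also \cite{JLP}. The description of a reversible walk through the valleys of a potential goes back to Sina\u{\i} \cite{Sinai}. We bound local times by embedding a birth and death chain in Brownian motion, as in \cite{Stone}; for related results on local times of transient chains and Bessel processes, see \cite{CFR}. Lemma \ref{edge} is an elementary relative of the local time estimates in \cite{KKLV}, and conditioning on the endpoints of excursions is familiar from the study of planar cover times \cite{DPRZ}. What is new is the hierarchy of valleys, and the matching lower bound on the Green function of any chain that covers.

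Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{electric} contains three general lemmas on networks. In Section \ref{setup} we state the assumption on $\delta$ and build the potential, and in Section \ref{radial} we estimate the resistances of the resulting network. Section \ref{main} proves the two halves of Theorem \ref{second}.

\section{Preliminaries}\label{prelim}

We write
\[
B(x,r):=\{y:|y-x|\le r\},\qquad S(r):=\{y:|y|=r\},\qquad A_k:=\{y:2^{k-1}<|y|\le2^k\}.
\]
For $r\ge1$, the set $S(r)$ induces a cycle of length $8r$, and $8r+4$ edges join $S(r)$ to $S(r+1)$. The hitting time of a set $A$ is $\tau_A$, and the first return time to a vertex $u$ is $\tau_u^+$. Positive constants $c,C$ may change from line to line. They may depend on $\delta$ and on the chain, but not on the scale $k$ or on the vertices involved.

\begin{definition}[networks and local times]
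A network is a connected locally finite graph with conductances $w(x,y)=w(y,x)\in(0,\infty)$ on its edges. Its random walk $X$ has transition probabilities $w(x,y)/\pi(x)$, where $\pi(x):=\sum_{y\sim x}w(x,y)$. Given independent exponential variables $(\xi_n)_{n\ge0}$ of mean one, independent of $X$, the total local time at $x$ is
\[
\ell(x):=\frac1{\pi(x)}\sum_{n\ge0}\xi_n\mathbf 1_{\{X_n=x\}}.
\]
\end{definition}

The energy of a flow $\theta$ is $\sum_e\theta(e)^2/w(e)$, and its square root is a norm. The resistance $R(x,y)$ is the infimum of the energies of finitely supported unit flows from $x$ to $y$. It is a metric, and on $\Z^2$ it is the decreasing limit of the resistances in the boxes $B(0,N)$. In a finite network, $\mathcal C(u,A)$ is the effective conductance between a vertex $u$ and a set $A\not\ni u$.

We use the standard theory in \cite[Chapter 2]{LP}. A network is transient if and only if it carries a unit flow of finite energy from a vertex to infinity, and $\EE_z\ell(z)$ is the least energy of such a flow from $z$. In a finite network,
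\begin{equation}\label{escape}
\pi(u)\PP_u(\tau_A<\tau_u^+)=\mathcal C(u,A),\qquad \PP_u(\tau_A<\tau_z)\le\mathcal C(u,A)R(u,z).
\end{equation}
The inequality follows from the identity, since on average it takes $\pi(u)R(u,z)$ excursions from $u$ to reach $z\ne u$. We also recall that in a square of side $n\ge2$ with unit conductances all resistances are at most $C\log n$, see \cite{CRRST}.

The next result is \cite[Theorem 1(iii)]{BH}. That theorem assumes a stationary measure, which, as noted there, exists whenever each state can be entered from only finitely many states.

\begin{theorem}[Benjamini--Hermon \cite{BH}]\label{trace}
Consider an irreducible transient nearest neighbour Markov chain on $\Z^2$, and let $N(e)$ be the number of times it crosses the edge $e$. The network with conductances $\EE_0N(e)$ is recurrent.
\end{theorem}

We need two classical facts about a standard planar Brownian motion $W$ started at the origin.

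\begin{theorem}[Ray--Knight {\cite[Chapter XI]{RY}}, Spitzer \cite{Spitzer}]\label{classical}
\hfill
\begin{enumerate}
\item[(i)] Let $\Lambda(s)$ be the occupation density at $s$ of a linear Brownian motion started at $b>0$ and stopped at $0$. Then $(\Lambda(s))_{0\le s\le b}$ has the law of $(|W_s|_2^2)_{0\le s\le b}$.
\item[(ii)] If $g$ decreases to $0$ and $\int^\infty dt/(t|\log g(t)|)<\infty$, then almost surely $|W_t|_2\ge\sqrt t\,g(t)$ for all large $t$.
\end{enumerate}
\end{theorem}

Taking $g(t)=\exp(-(\log t)^{3/2})$ and inverting time, we get that almost surely
\begin{equation}\label{spitzer}
|W_s|_2^2\ge2\exp(-(\log s)^2)\qquad\text{for all small }s>0.
\end{equation}

Finally, let $G_Q^\circ$ be the Green function of simple random walk killed on leaving $Q$. For large integers $h$, $Q=B(x,2h)$ and $|u-x|=h$,
\begin{equation}\label{srw}
c\le G^\circ_Q(u,x)\le C,\qquad G_Q^\circ(x,x)\ge c\log h.
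\end{equation}
The Harnack inequality states that the values on $B(x,h)$ of a non-negative function that is harmonic on $B(x,2h-1)$ agree up to an absolute factor. For both facts, see \cite[Section 6.3]{LL}.

\section{Electrical considerations}\label{electric}

We begin with a test for transience that allows a small exceptional set. It is used in both halves of Theorem \ref{second}.

\begin{lemma}\label{rays}
Consider a network on $\Z^2$, numbers $b_k>0$ and sets $F_k\subseteq A_k$ such that
\[
\sum_k\frac1{b_k}<\infty,\qquad\sum_k2^{-k}\#F_k<\infty.
\]
If, for all large $k$, each edge with an endpoint in $A_k\setminus F_k$ has conductance at least $b_k$, then the network is transient.
\end{lemma}

\begin{proof}
We use the method of random paths \cite[Chapter 2]{LP}. Choose a half-line from the origin with uniform direction, and an infinite self-avoiding lattice path from the origin that stays within distance $2$ of it. The path contains a given vertex of $A_k$ with probability at most $C2^{-k}$. So for $k_1$ large enough it avoids $\bigcup_{k\ge k_1}F_k$ with probability at least $1/2$.

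Condition on this event and take the expectation of the unit flow along the path. For $k\ge k_1$, the resulting unit flow vanishes on the edges that meet $F_k$, and it is at most $C2^{-k}$ in absolute value on each of the $O(4^k)$ edges that meet $A_k$. Its energy is at most $C+C\sum_k1/b_k$.
\end{proof}

The second lemma turns local time at one vertex into traversals of edges elsewhere.

\begin{lemma}\label{edge}
For every network on $\Z^2$, every starting point, all vertices $z$ and $x\sim y$, and every $t>0$,
\[
\PP\big(\ell(z)>t\text{ and }(x,y)\text{ is never traversed}\big)\le\exp\left(-\frac t{R(z,x)+1/w(x,y)}\right).
\]
\end{lemma}

\begin{proof}
By the strong Markov property we may start at $z$. Consider first the finite network $B(0,N)$, with $N$ large, and write $R_N$ for its resistance between $z$ and $x$. Let $q$ be the probability that an excursion from $z$ traverses $(x,y)$. The local time accumulated at $z$ before the first traversal is exponential with rate $\pi(z)q$.

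If $x=z$, this rate is $w(x,y)$. Otherwise an excursion reaches $x$ with probability $1/(\pi(z)R_N)$. From $x$, the walk steps to $y$ with probability $w(x,y)/\pi(x)$, and it reaches $z$ before returning to $x$ with probability $1/(\pi(x)R_N)$. Hence
\[
\pi(z)q\ge\frac1{R_N}\cdot\frac{w(x,y)}{w(x,y)+1/R_N}=\frac1{R_N+1/w(x,y)}.
\]

Now couple the walks on $B(0,N)$ and on $\Z^2$ until they reach $S(N)$. On the event in the statement, the local time at $z$ exceeds $t$ after finitely many steps, none of them along $(x,y)$. The same then holds on $B(0,N)$ for all large $N$. Fatou's lemma completes the proof.
\end{proof}

The third lemma is a lower bound for local times on a half-line.

\begin{lemma}\label{birth}
Consider the continuous-time chain on $\{k_1,k_1+1,\dots\}$ that jumps between $k$ and $k+1$ at rate $q_k>0$ in each direction, with any starting point. Let $L_k$ be the total time it spends at $k$, and let $s_k:=\sum_{i\ge k}1/q_i$. If this series diverges, then almost surely $L_k=\infty$ for all $k$. If it converges, then almost surely
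\[
L_k\ge\exp(-(\log s_k)^2)\qquad\text{for all large }k.
\]
\end{lemma}

\begin{proof}
In the first case the chain is recurrent. In the second, let $n$ be the starting point, and run a Brownian motion from $s_n$ until it hits $0$. Per unit of occupation density at a point, excursions that reach distance $d$ on a given side occur at rate $1/(2d)$. Since $s_k-s_{k+1}=1/q_k$, we obtain the chain by watching the Brownian motion on $\{s_k:k\ge k_1\}$ and measuring time at $s_k$ by half the occupation density. Thus $L_k=\Lambda(s_k)/2$. As $s_k\to0$, the claim follows from Theorem \ref{classical}(i) and \eqref{spitzer}.
\end{proof}

\section{Set-up and main assumption}\label{setup}

By Cauchy's condensation test and the monotonicity of $\lambda$, for each fixed integer $m\ge1$,
\begin{equation}\label{condense}
I(\delta)=\infty\quad\Longleftrightarrow\quad\sum_k\frac1{k\lambda(2^{k})}=\infty\quad\Longleftrightarrow\quad\sum_k\frac1{k\lambda(2^{mk})}=\infty.
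\end{equation}
The following assumption is in force until the end of Section \ref{positive}.

\begin{assum}\label{drift}
The function $\delta:\Z_+\to(0,1/8]$ is non-increasing, $I(\delta)=\infty$, and $\delta(n)\ge cn^{-1/2}$ for all $n\ge1$.
\end{assum}

\begin{remark}
The last condition cannot simply be dropped. Suppose that $\delta$ has been chosen on $[0,R_j]$. The $1/8$-chains that agree with simple random walk outside $B(0,R_j)$ are recurrent and form a compact family. By Dini's theorem and continuity, there are $R'>R_j$ and $\eta\in(0,\delta(R_j)]$ with the following property: every $1/8$-chain whose transition probabilities are within $\eta$ of $1/4$ outside $B(0,R_j)$ returns to the origin before leaving $B(0,R')$ with probability at least $1-1/j$. Put $\delta=\eta$ on $(R_j,R_{j+1}]$, with $R_{j+1}$ so large that this interval contributes at least $1$ to $I(\delta)$. Then $I(\delta)=\infty$, but every $\delta$-chain is recurrent.
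\end{remark}

We first choose the spacing of the valleys. For $k\ge1$, let $j_k$ be the least integer $j\ge200$ with $2^{-2j/3}\le\delta(2^{k+1})$. This sequence is non-decreasing, $j_k\le C\lambda(2^{k+1})$, and $j_k\le3k/4+C_0$ for an integer $C_0$. We regularize it by setting
\[
J_k:=\max_{i\ge0}\,(j_{k+i}-i).
\]
Then
\begin{equation}\label{Jprop}
j_k\le J_k\le\tfrac34k+C_0,\qquad J_k\le J_{k+1}\le J_k+1.
\end{equation}
The terms with $i>3k+4C_0$ are negative, so $J_k\le j_{4k+4C_0}\le C\lambda(2^{5k})$ for large $k$. By \eqref{condense},
\[
T_k:=3+\sum_{i=1}^k\frac1{iJ_i}\longrightarrow\infty.
\]
The size of the conductances between the valleys will be
\begin{equation}\label{ak}
a_k:=kJ_kT_k(\log T_k)^2.
\end{equation}
We have
\begin{equation}\label{aprop}
1\le a_k\le a_{k+1}\le Ca_k,\qquad a_k\le Ck^3,\qquad\frac c{\log T_k}\le\sum_{i\ge k}\frac1{a_i}\le\frac C{\log T_k}.
\end{equation}
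The first two statements follow from \eqref{Jprop}. For the third, write $1/a_i=(T_i-T_{i-1})/(T_i(\log T_i)^2)$ and compare with $\int dt/(t(\log t)^2)$, using $T_i-T_{i-1}\le1$.

Fix $k_0$ so large that
\begin{equation}\label{kzero}
J_k\le k,\qquad2^{-k}\log(a_{k+1}/a_k)\le\tfrac14\delta(2^{k+1}),\qquad k\ge k_0.
\end{equation}
Let $a:\mathbb R_+\to[1,\infty)$ be constant on $[0,2^{k_0}]$ and, for $k\ge k_0$, let $a(2^k)=a_k$ and let $\log a$ be affine on $[2^k,2^{k+1}]$. For a positive integer $m$, write $\nu(m)$ for the largest $j$ such that $2^j$ divides $m$.

\begin{definition}[valleys and potential]\label{potential}
An integer $m\in(2^{k-1},2^k]$, with $k\ge k_0$, is a valley if $\nu(m)\ge J_k$. For $r\ge0$, set
\[
D_m(r):=4\nu(m)\left(1-\frac{|r-m|}{2^{3\nu(m)/4}}\right)_+,\qquad D(r):=\max_{m\text{ a valley}}D_m(r).
\]
The potential is $V(r):=-\log a(r)-D(r)\log2$, and the conductances are
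\[
w(x,y):=\exp\left(-V\left(\frac{|x|+|y|}2\right)\right),\qquad x\sim y.
\]
\end{definition}

A valley satisfies $\nu(m)\ge200$ and $2^{\nu(m)}\le m$. Hence $D_m$ vanishes outside $[3m/4,5m/4]$, and locally the maximum involves finitely many non-zero terms.

\section{Random walk in a radial potential on the square lattice}\label{radial}

Let $X$ be the random walk on the network of Definition \ref{potential}. It is reversible by construction.

\begin{lemma}\label{admissible}
The walk $X$ is a transient $\delta$-chain.
\end{lemma}

\begin{proof}
Let $|x|=r$. The conductances at $x$ are values of $e^{-V}$ on $U:=[r-1/2,r+1/2]\cap\mathbb R_+$. Suppose that $m\in(2^{k-1},2^k]$ is a valley such that $D_m$ does not vanish on $U$. Then $r\le2^{k+1}$. With $j=\nu(m)\ge j_k\ge200$, the Lipschitz constant of $D_m$ is
\[
4j2^{-3j/4}\le\tfrac142^{-2j/3}\le\tfrac14\delta(2^{k+1})\le\tfrac14\delta(r).
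\]
By \eqref{kzero}, the Lipschitz constant of $\log a$ on $U$ is also at most $\delta(r)/4$. So $V$ varies by at most $\delta(r)/2$ on $U$, and $e^{-\delta(r)/2}\le4p(x,y)\le e^{\delta(r)/2}$ for $y\sim x$. This gives $|p(x,y)-1/4|\le\delta(r)$.

For $k>k_0$, each edge that meets $A_k$ has conductance at least $a_{k-1}$. Transience follows from \eqref{aprop} and Lemma \ref{rays}, with $F_k=\emptyset$.
\end{proof}

Put $\Gamma_k:=S(2^k)$ and $z_k:=(2^k,0)$. For $k\ge k_0$, the integer $2^k$ is a valley by \eqref{kzero}, so the edges of the cycle $\Gamma_k$ have conductance at least $16^ka_k$. Using these edges alone,
\begin{equation}\label{ring}
R(u,z_k)\le8^{1-k}/a_k,\qquad u\in\Gamma_k.
\end{equation}
The next lemma says that the valleys do not short the network in the radial direction, and that $\Gamma_k$ behaves almost like a single vertex.

\begin{lemma}\label{across}
Let $k>k_0$ and $H_k:=\Gamma_{k-1}\cup\Gamma_{k+1}$. For every $u\in\Gamma_k$,
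\[
\pi(u)\PP_u(\tau_{H_k}<\tau_u^+)\le Ca_k,\qquad\PP_u(\tau_{H_k}<\tau_{z_k})\le C8^{-k}.
\]
\end{lemma}

\begin{proof}
For $i\ge k_0$, we count the integers $r\in[2^i,2^{i+1})$ with $D(r+1/2)>0$. Only valleys $m\le2^{i+2}$ contribute. At most $2^{i+2-j}$ of them have $\nu(m)=j$, and each of these accounts for at most $3\cdot2^{3j/4}$ values of $r$. The count is therefore at most
\[
12\cdot2^i\sum_{j\ge200}2^{-j/4}\le2^{i-1}.
\]
For each of the other values of $r$, the edges between $S(r)$ and $S(r+1)$ have total conductance at most $C2^ia_i$. These are at least $2^{i-1}$ disjoint cutsets. By the Nash-Williams inequality, the effective conductance between $\Gamma_i$ and $\Gamma_{i+1}$ is at most $Ca_i$.

Up to time $\tau_{H_k}$, the walk agrees with the walk on the finite network $\{2^{k-1}\le|x|\le2^{k+1}\}$. Shorting $\Gamma_k$ shows that $\mathcal C(u,H_k)\le Ca_k$ in that network. Both claims now follow from \eqref{escape} and \eqref{ring}.
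\end{proof}

We come to the estimate for which the valleys were designed.

\begin{lemma}\label{point}
For every $k>k_0$ and $x\in A_k$, we have $R(x,z_k)\le CJ_k/a_k$.
\end{lemma}

\begin{proof}
The network has the symmetries of the square. By \eqref{ring} and the triangle inequality, it suffices to treat $x=(r,y)$ with $0\le y\le r$. Every edge in the half-plane $\{(x_1,x_2):x_1\ge r\}$ has conductance at least $a_{k-1}$, and all our flows will be supported there. Write $J=J_k$ and, for $J\le j\le k$, put
\[
m_j:=2^j\lceil r/2^j\rceil,\qquad l_j:=\min\{4^j,2^{k-1}\}.
\]
The sequence $(m_j)$ is non-decreasing, with $m_J\ge r$, $m_k=2^k$ and $m_{j+1}-m_j\le2^j$. Since $\nu(m_j)\ge j\ge J_k$, each $m_j$ is a valley, and the edges of $S(m_j)$ have conductance at least $16^ja_{k-1}$.

Let $U_j$ be independent and uniform on $\{y-l_j+1,\dots,y\}$. Note that $|U_j|\le r$. Consider the following random path from $(m_J,U_J)$ to $z_k$. For $j=J,\dots,k-1$, it goes horizontally from $(m_j,U_j)$ to $(m_{j+1},U_j)$, and then vertically, along $S(m_{j+1})$, to $(m_{j+1},U_{j+1})$. At the end it goes vertically from $(2^k,U_k)$ to $z_k$. We bound the energy of the expected unit flow along each piece.
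\begin{itemize}
\item The $j$-th horizontal piece gives a flow of size $1/l_j$ on at most $2^jl_j$ edges. Its energy is at most $2^j/(l_ja_{k-1})\le(2^{-j}+2^{j-k+1})/a_{k-1}$.
\item The $j$-th vertical piece gives a flow of size at most $1$ on at most $4^{j+1}$ edges of $S(m_{j+1})$. Its energy is at most $4^{-j-1}/a_{k-1}$.
\item The last piece gives a flow of size at most $1$ on at most $2^{k+1}$ edges of $\Gamma_k$. Its energy is at most $2\cdot8^{-k}/a_{k-1}$.
\end{itemize}
The square roots of these bounds sum to at most $C/\sqrt{a_{k-1}}$. Hence the expected flow along the whole path has energy at most $C/a_{k-1}$.

It remains to connect $x$ to the start of the path. Both $x$ and $(m_J,U_J)$ lie in the square $[r,r+4^J]\times[y-4^J,y]$. For each value of $U_J$ there is thus a unit flow from $x$ to $(m_J,U_J)$, supported in this square, of energy at most $CJ/a_{k-1}$. By convexity their average obeys the same bound. Adding it to the previous flow gives a finitely supported unit flow from $x$ to $z_k$ of energy at most $CJ/a_{k-1}\le CJ_k/a_k$.
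\end{proof}

\section{The covering threshold}\label{main}

\subsection{Covering by a transient reversible walk}\label{positive}

In view of Lemma \ref{edge} and Lemma \ref{point}, we need a lower bound on the local time at $z_k$ that holds at all large scales at once.

\begin{lemma}\label{local}
From any starting point, almost surely $\ell(z_k)>1/T_k$ for all large $k$.
\end{lemma}

\begin{proof}
The walk hits $\Gamma_k$ for all large $k$. By Lemma \ref{across}, the strong Markov property and the Borel--Cantelli lemma, it almost surely hits $z_k$ for all large $k$. In particular, it visits $Z:=\{z_k:k>k_0\}$ infinitely often.

Watch the walk only on $Z$, with the local time accumulated on $Z$ as the clock. This gives a continuous-time Markov chain $Y$ on $\{k:k>k_0\}$, with rates
\[
q(k,i):=\pi(z_k)\PP_{z_k}(\text{the first return to $Z$ is at }z_i),\qquad i\ne k.
\]
The total time that $Y$ spends at $k$ is $\ell(z_k)$. Reversing paths shows that $q(k,i)=q(i,k)$. A path from $z_k$ to another point of $Z$ meets $H_k$, so Lemma \ref{across} gives
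\begin{equation}\label{short}
0<q(k,k+1)\le Ca_k.
\end{equation}

Call a jump of $Y$ long if its size is at least $2$. To make a long jump upwards from $k$, the walk must reach $\Gamma_{k+1}$ before returning to $z_k$, and after that it must reach $H_{k+1}$ before $z_{k+1}$. The same applies downwards, with $k-1$ in place of $k+1$. The two bounds of Lemma \ref{across} yield
\[
\sum_{i:\,|i-k|\ge2}q(k,i)\le Ca_k8^{-k}.
\]
All conductances are at least $1$. Adding the unit flow along the segment from $z_k$ to $0$ to a fixed unit flow of finite energy from $0$ to infinity, we see that $\EE\ell(z_k)\le\EE_{z_k}\ell(z_k)\le C2^k$. So the expected number of long jumps is at most $C\sum_ka_k4^{-k}$, which is finite by \eqref{aprop}.

Let $Y'$ be the chain with the same nearest neighbour rates and no long jumps, and let $L_k$ be its total time at $k$. By \eqref{short} and \eqref{aprop},
\[
s_k:=\sum_{i\ge k}\frac1{q(i,i+1)}\ge\frac c{\log T_k}.
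\]
The function $s\mapsto\exp(-(\log s)^2)$ increases on $(0,1)$, and $T_k\to\infty$. In either case of Lemma \ref{birth} we find that, from any starting point, almost surely
\begin{equation}\label{Lk}
L_k\ge\exp\left(-(\log\log T_k+C)^2\right)>1/T_k\qquad\text{for all large }k.
\end{equation}

Fix $n\ge0$. From its $n$-th long jump, or from the start if $n=0$, the chain $Y$ can be coupled with a copy of $Y'$ so that the two agree until the next long jump. On the event that there are exactly $n$ long jumps, they agree from then on, and $\ell(z_k)\ge L_k$ for all $k$. By \eqref{Lk}, the conclusion holds almost surely on this event. Taking the union over $n$ completes the proof.
\end{proof}

We can now give the full statement of the first half of the test.

\begin{theorem}\label{cover}
Under Assumption \ref{drift}, the random walk on the network of Definition \ref{potential} is a transient reversible $\delta$-chain. From every starting point, it almost surely traverses all but finitely many directed edges of $\Z^2$, and with positive probability it traverses all of them.
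\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{admissible}. For $k>k_0$, $x\in A_k$ and $y\sim x$, Lemma \ref{point} gives $R(z_k,x)+1/w(x,y)\le CJ_k/a_k$. Let $E_k$ be the event that some directed edge starting in $A_k$ is never traversed. By Lemma \ref{edge} and \eqref{ak},
\[
\PP\big(E_k\cap\{\ell(z_k)>1/T_k\}\big)\le C4^k\exp\left(-\frac{ca_k}{J_kT_k}\right)=C4^k\exp\left(-ck(\log T_k)^2\right).
\]
This is summable because $T_k\to\infty$. By the Borel--Cantelli lemma and Lemma \ref{local}, almost surely only finitely many $E_k$ occur.

There are only countably many finite sets of directed edges. Hence there is a deterministic finite set $F$ such that, with positive probability, every directed edge outside $F$ is traversed. Choose a finite closed path from the starting point that traverses every element of $F$. The walk begins by following this path with positive probability, and the Markov property gives the last assertion.
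\end{proof}

\subsection{Unvisited vertices of a walk with weak drift}

We now drop Assumption \ref{drift} and suppose that $I(\delta)<\infty$, which forces $\delta(n)\to0$. Let $X$ be any transient $\delta$-chain, started at the origin. Write $G(y)$ for its expected number of visits to $y$, and $G_Q$ for its Green function when it is killed on leaving $Q$. The aim is to show that covering makes $G$ too large for Theorem \ref{trace} to hold. We first compare $X$ with simple random walk on small boxes.

\begin{lemma}\label{compare}
There is an absolute constant $\eta>0$ with the following property. If $h\ge1$, $Q$ is a box of radius at most $8h$, and $|p(x,y)-1/4|\le\eta h^{-4}$ for all $x\in Q$ and $y\sim x$, then $\frac12G_Q^\circ\le G_Q\le2G_Q^\circ$.
\end{lemma}

\begin{proof}
Inequalities and absolute values of matrices are taken entrywise. Counting only the visits to $y$ made from the first visit to $z$ onwards gives $G_Q^\circ(x,z)G_Q^\circ(z,y)\le G_Q^\circ(z,z)G_Q^\circ(x,y)$. Therefore
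\[
(G_Q^\circ)^2\le KG_Q^\circ,\qquad K:=\sum_{z\in Q}G_Q^\circ(z,z)\le Ch^4,
\]
where we bounded $G_Q^\circ(z,z)$ by the mean exit time.

Let $P$ and $P^\circ$ be the transition matrices of the two walks restricted to $Q$, and put $\Delta:=P-P^\circ$. Then $|\Delta|\le4\eta h^{-4}P^\circ$ and $P^\circ G_Q^\circ\le G_Q^\circ$. If $\eta$ is small enough that $4\eta h^{-4}K\le1/3$, it follows that $|G_Q^\circ(\Delta G_Q^\circ)^n|\le3^{-n}G_Q^\circ$ for all $n$. The resolvent expansion $G_Q=\sum_{n\ge0}G_Q^\circ(\Delta G_Q^\circ)^n$ now gives $|G_Q-G_Q^\circ|\le G_Q^\circ/2$.
\end{proof}

From here on $k$ is large. Set
\[
h=h_k:=\left\lfloor\min\left\{2^{k/4},\,\delta(2^{k-2})^{-1/5}\right\}\right\rfloor.
\]
Then $h_k\to\infty$ and $1/\log h_k\le C/k+C/\lambda(2^{k-2})$. By \eqref{condense},
\begin{equation}\label{summable}
\sum_{k\text{ large}}\frac1{k\log h_k}<\infty.
\end{equation}
Let $\mathcal X_k$ be the set of points of $(5h\Z)^2$ within distance $3h$ of $A_k$. As $x$ ranges over $\mathcal X_k$, the boxes $B(x,3h)$ cover $A_k$ and the boxes $Q_x:=B(x,2h)$ are disjoint. Each $B(x,8h)$ lies in $\{|y|\ge2^{k-2}\}$, where the transition probabilities are within $h^{-5}\le\eta h^{-4}$ of $1/4$. So Lemma \ref{compare} applies to $B(x,8h)$ and to $Q_x$.

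\begin{definition}[excursions]
Let $x\in\mathcal X_k$. The first excursion at $x$ starts when $X$ first enters $B(x,h)$ and ends when $X$ next leaves $Q_x$. Each later excursion starts at the next entrance to $B(x,h)$ and ends in the same way. We write $n(x)$ for the total number of excursions at $x$.
\end{definition}

Every excursion at $x$ starts at distance exactly $h$ from $x$, and $x$ is visited only during these excursions.

\begin{lemma}\label{green}
For $x\in\mathcal X_k$ and $y\in B(x,3h)$, we have $G(y)\ge c\,\EE n(x)$.
\end{lemma}

\begin{proof}
An excursion started at $u$ makes on average $G_{Q_x}(u,x)$ visits to $x$. By Lemma \ref{compare} and \eqref{srw}, this is at least $c$, so $G(x)\ge c\,\EE n(x)$.

Let $Q=B(x,8h)$, and let $\mu(u)$ be the expected number of steps from outside $Q$ to $u$. Since $0\notin Q$,
\[
G(y)=\sum_{u:\,|u-x|=8h}\mu(u)G_Q(u,y),\qquad y\in Q.
\]
By the symmetry of $G_Q^\circ$, each function $G_Q^\circ(u,\cdot)$ with $|u-x|=8h$ is harmonic on $B(x,8h-1)$. The Harnack inequality and Lemma \ref{compare} give $G(y)\ge cG(x)$ for $y\in B(x,3h)$.
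\end{proof}

\begin{lemma}\label{independent}
There is a constant $C_1$ such that, for all large $k$,
\[
\PP(X\text{ visits every point of }\mathcal X_k)\le\EE\exp\left(-\sum_{x\in\mathcal X_k}e^{-C_1n(x)/\log h_k}\right).
\]
\end{lemma}

\begin{proof}
Let $|u-x|=h$, let $v$ be a possible exit point from $Q_x$, and let $v'$ be its unique neighbour in $Q_x$. From $u$, the chain exits at $v$ with probability $G_{Q_x}(u,v')p(v',v)$. Conditioned on this event, it visits $x$ before exiting with probability
\[
\frac{G_{Q_x}(u,x)}{G_{Q_x}(x,x)}\cdot\frac{G_{Q_x}(x,v')}{G_{Q_x}(u,v')}\le\frac C{\log h}.
\]
Here we used Lemma \ref{compare}, together with \eqref{srw} for the first factor and the Harnack inequality for $G^\circ_{Q_x}(\cdot,v')$ for the second. As $h$ is large, the conditional probability of avoiding $x$ is at least $e^{-C_1/\log h}$.

Erase from the trajectory the interiors of all the excursions at points of $\mathcal X_k$, keeping only their first and last vertices. Let $\mathcal G_k$ be the $\sigma$-algebra generated by the remaining sequence of vertices. The numbers $n(x)$ are $\mathcal G_k$-measurable. By the strong Markov property, what happens after an excursion depends on it only through its last vertex. Thus, given $\mathcal G_k$, the excursions are independent, and each has the conditioned law considered above. Consequently,
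\[
\PP(X\text{ visits every point of }\mathcal X_k\mid\mathcal G_k)\le\prod_{x\in\mathcal X_k}\left(1-e^{-C_1n(x)/\log h}\right).
\]
Using $1-s\le e^{-s}$ and taking expectations proves the lemma.
\end{proof}

These estimates yield the second half of the test.

\begin{theorem}\label{miss}
Let $\delta:\Z_+\to(0,1/8]$ be non-increasing, with $I(\delta)<\infty$. From every starting point, every transient $\delta$-chain almost surely leaves infinitely many vertices of $\Z^2$ unvisited.
\end{theorem}

\begin{proof}
Suppose not. By irreducibility, the chain started at the origin then misses only finitely many vertices with some probability $\alpha>0$. For all large $k$, it visits every point of $\mathcal X_k$ with probability at least $\alpha/2$. Put
\[
t_k:=\frac{\log2}{8C_1}\,k\log h_k,\qquad\text{so that}\qquad e^{-C_1t_k/\log h_k}=2^{-k/8}.
\]
Call $x\in\mathcal X_k$ poor if $\EE n(x)\le\alpha t_k/8$, and let $M_k$ be the number of poor points, which is deterministic.

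By Markov's inequality, the expected number of poor points with $n(x)>t_k$ is at most $\alpha M_k/8$. Applying the inequality again, with probability at least $1-\alpha/4$ there are at least $M_k/2$ points with $n(x)\le t_k$. Lemma \ref{independent} then gives
\[
\frac\alpha2\le\frac\alpha4+\exp\left(-\tfrac12M_k2^{-k/8}\right),
\]
and hence $M_k\le2\log(4/\alpha)\,2^{k/8}$.

Let $F_k$ be the set of vertices of $A_k$ within distance $3h_k$ of a poor point. Then $\#F_k\le CM_kh_k^2\le C2^{5k/8}$, so $\sum_k2^{-k}\#F_k<\infty$. Each $y\in A_k\setminus F_k$ is within distance $3h_k$ of a point of $\mathcal X_k$ that is not poor. By Lemma \ref{green}, every edge $e$ at such a vertex $y$ satisfies
\[
\EE_0N(e)\ge\tfrac18G(y)\ge c\,k\log h_k.
\]
By \eqref{summable} and Lemma \ref{rays}, the network with conductances $\EE_0N(e)$ is transient. This contradicts Theorem \ref{trace}.
\end{proof}

\end{document}
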